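# Distortion Exponent of MIMO Block-Fading Channel with No CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is sent over $L$ independently faded subbands of an $M\times N$ Rayleigh channel, using $b$ channel uses per sample and no Channel State Information at the Transmitter (CSIT). When the channel has more than one eigenmode, the best decay exponent of the expected distortion has been known only for small and large $b$. We determine it for every $b$ in all channels with two eigenmodes. For two single-antenna subbands it equals $\min\{b,\sqrt b,2\}$. For $2\times N$ and $M\times2$ channels it is the limit of explicit linear programs, with an explicit error bound. For arbitrary $M,N,L$ we determine it to within the factor $1+\frac{M+N-1}{LMN}$, so that progressive transmission is asymptotically optimal. The converses hold for all joint source-channel codes and show that the informed-transmitter bound is not tight. The optimal schemes decompose the channel into power levels and send messages twice over paired levels, an idea taken from the work of Hao, Rassouli and Clerckx on broadcast channels with unmatched CSIT.

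## I. Introduction

A delay-limited source cannot average out slow fading, and a transmitter without CSIT cannot adapt its rate to it. The usual high-SNR measure of the resulting loss is the distortion exponent $\Delta$, for which the expected distortion decays as $\mathrm{SNR}^{-\Delta}$. Laneman et al. [1] studied it for two parallel channels. Caire and Narayanan [2] and Gündüz and Erkip [3] considered MIMO channels and proposed hybrid digital-analog, progressive and superposition schemes. Bhattad, Narayanan and Caire [4] improved these by layering in both time and power. A survey of layered transmission is given in [5].

Write $m=\min(M,N)$ and $n=\max(M,N)$. Revealing the channel to the transmitter gives [2], [3]

$$\Delta\le\Delta_{\rm IT}(b)=L\sum_{i=1}^m\min\{b/L,\;M+N+1-2i\}.\tag{1}$$

This bound is attained for every $b$ when $mL=1$ [3]. Otherwise it is known to be attained for $b\le(n-m+1)/m$ and for $b>L^2MN$ [3], [4]. To the best of our knowledge, no stronger converse is available, and the exponent between these thresholds is open even for two scalar subbands and for the $2\times2$ channel. Diggavi and Tse [6] found limits on layered channel codes over parallel channels, but those limits do not cover analog or hybrid mappings.

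Our starting point is a different problem. For the two-user MISO broadcast channel whose CSIT quality varies across subbands, Hao, Rassouli and Clerckx [7] cut each subband into power levels and expressed the Degrees-of-Freedom region as a weighted sum of elementary regions. Extending [8] and [9], they paired levels of different subbands and sent one message on both members of each pair, so that each user decodes it where that user is stronger. We use this construction only. The converse in [7] has a gap, which was identified in [10] and repaired in [11].

Here the fading states play the role of the users, since two states may favour different subbands or directions. The contributions are as follows.

1. For two subbands with $m=1$, we prove that $\Delta=\min\{b,\sqrt{nb},2n\}$.
2. For one subband with $m=2$, we characterize $\Delta$ for every $b$. A linear program with $k$ power levels gives it to within $2n/k$.
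3. For all $M,N,L$, we prove an explicit upper bound that progressive transmission attains to within the factor $1+(M+N-1)/(LMN)$. The exact value for $mL\ge3$ is not determined here.
4. We show that (1) ceases to be tight as soon as $b$ exceeds $(n-m+1)/m$, in every channel with $mL\ge2$.

Section II gives the model and the results, and Section III proves the converses. Section IV develops the weighted-sum interpretation. Sections V, VI and VII contain the achievability proofs, and Section VIII concludes.

*Notation.* Logarithms are in base 2, $(\cdot)^H$ is the conjugate transpose, and $\preceq$ is the positive semidefinite order. We write $x^+=\max(x,0)$, and $\vee,\wedge$ for the coordinatewise maximum and minimum. The relation $f(P)\doteq P^{a}$ means $\log f(P)/\log P\to a$.

## II. System Model and Main Results

### A. MIMO Block-Fading Channel

The source $S$ consists of $\kappa$ i.i.d. $\mathcal{CN}(0,1)$ samples. The encoder maps it to matrices $X_1,\dots,X_L\in\mathbb C^{M\times T}$ with $\sum_l\mathbb E\|X_l\|_F^2\le LT$. In subband $l$ the receiver observes

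$$Y_l=\sqrt P\,H_lX_l+Z_l.\tag{2}$$

All entries of $H_l\in\mathbb C^{N\times M}$ and $Z_l$ are i.i.d. $\mathcal{CN}(0,1)$. Only the receiver knows the $H_l$.

### B. Channel State Model

Let $\lambda_{l,1}\ge\dots\ge\lambda_{l,m}$ be the nonzero eigenvalues of $H_l^HH_l$. We call the $K=mL$ pairs $(l,i)$ the *modes*. For $x\in[0,1]^K$ with $x_{l,1}\ge\dots\ge x_{l,m}$, put

$$d(x)=\sum_{l,i}w_i(1-x_{l,i}),\qquad w_i=M+N+1-2i.\tag{3}$$

For other $x$, define $d(x)$ by first sorting within each subband. The function $d$ is nonincreasing in each coordinate. The Wishart computation of Zheng and Tse [12] gives, for sorted $x$,

$$\Pr\{P\lambda_{l,i}\le P^{x_{l,i}}\text{ for all }l,i\}\doteq P^{-d(x)}.\tag{4}$$

The same holds if the conditions with $x_{l,i}=1$ are dropped.

Let $\omega_1\ge\dots\ge\omega_K$ list the weights $w_i$, each $L$ times, and let $d_j=\sum_{i>j}\omega_i$. Thus $d_0=LMN$ and $d_K=0$. Let $d^*(r)$ interpolate the points $(j,d_j)$ linearly, and let $r(\cdot)$ be its inverse. By [12], the probability that $\sum_l\log\det(I+\frac PMH_lH_l^H)\le r\log P$ is $\doteq P^{-d^*(r)}$ for $0<r<K$.

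### C. Distortion Exponent Definition

Fix $b>0$ and put $\beta=b/L$. Let $D(P,b)$ be the infimum of $\kappa^{-1}\mathbb E\|S-\hat S\|^2$ over all $\kappa,T$ with $T\le\beta\kappa$ and over all encoders and decoders. The expectation includes the fading.

Let $\underline\Delta(b)$ and $\overline\Delta(b)$ be the lower and upper limits of $-\log D(P,b)/\log P$ as $P\to\infty$. When they agree, we write $\Delta(b)$.

### D. Problem Model

There are two kinds of channels with $K=2$. In both, $d_0=2n$.

**Definition 1.** *$\mathcal P$ Problem:* find $\Delta(b)$ when $m=1$ and $L=2$.

**Definition 2.** *$\mathcal Q$ Problem:* find $\Delta(b)$ when $m=2$ and $L=1$.

Fix an integer $k\ge1$. Square brackets denote values on the grid of step $1/k$, so that $d[p,q]=d(p/k,q/k)$. These values of $d$ lie in $\mathcal E=\{0,1/k,2/k,\dots,2n\}$.

The answer to the $\mathcal Q$ problem uses the following program. For an array $F[p,q]$, $0\le q\le p\le k$, with $F[0,0]=0$, define

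$$a(p,q)=F[p,q]-F[p-1,q],\qquad c(p,q)=F[p,q]-F[p,q-1].\tag{5}$$

Call $F$ *admissible* if

$$\begin{aligned}&0\le c(p,q)\le a(p,q)\le a(p,q-1)&&(1\le q<p\le k),\\&0\le c(p,p)\le a(p,p-1),\quad a(p,0)\le b/k&&(1\le p\le k).\end{aligned}\tag{6}$$

For $1\le q<p$ we have the identity

$$a(p,q-1)-a(p,q)=c(p-1,q)-c(p,q).\tag{7}$$

Hence every admissible array satisfies

$$c(p,q)\le c(t,q)\le a(t,q-1)\le a(t,0)\qquad(1\le q\le t\le p).\tag{8}$$

For $e\in\mathcal E$ and $1\le t\le k$, let $\varphi_e(t)$ be the largest of $0$ and the following numbers:

- $a(t,q)$, for $0\le q<t$ with $d[t-1,q]\le e$;
- $c(p,q)$, for $1\le q\le t\le p$ with $d[p,q-1]\le e$.

Finally, set

$$R_e(F)=F[k,k]-\sum_{t=1}^k\varphi_e(t)-\sum_{q:\,d[k,q-1]\le e}c(k,q),\tag{9}$$

$$\Delta_k(b)=\max_{F\text{ admissible}}\ \min_{e\in\mathcal E}\ \{e+R_e(F)\}.\tag{10}$$

Treating the $\varphi_e(t)$ as variables makes (10) a linear program with $O(nk^2)$ variables.

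### E. Main Results

**Theorem 1.** *In the $\mathcal P$ problem,*

$$\Delta(b)=\min\{b,\sqrt{nb},2n\}.\tag{11}$$

For example, two scalar subbands with $b=2$ have exponent $\sqrt2$, whereas (1) gives $2$.

**Theorem 2.** *In the $\mathcal Q$ problem, $\Delta(b)$ exists and, for every $k$,*

$$\Delta_k(b)-\frac{2n}k\le\Delta(b)\le\Delta_k(b).\tag{12}$$

*Moreover, $\Delta(b)\le\sqrt{2nb}$.*

**Theorem 3.** *For any $M,N,L$, let $\Lambda(z)=\int_0^z du/\lceil r(u)\rceil$, and let $\Delta_{\rm H}(b)$ be the largest $z\in[0,d_0]$ with $\Lambda(z)\le\beta$. Then*

$$\frac{LMN}{LMN+M+N-1}\,\Delta_{\rm H}(b)\le\underline\Delta(b)\le\overline\Delta(b)\le\Delta_{\rm H}(b).\tag{13}$$

The ratio of the two bounds is less than $1+2/K$, uniformly in $b$. For scalar subbands with $\beta$ fixed and $L\to\infty$, both bounds divided by $L$ tend to $1-\exp(-\beta)$, while (1) gives $\min(\beta,1)$. For the $2\times2$ channel, the theorems give $\Delta(b)\le\min\{2b,\,b+\frac12,\,2\sqrt b,\,4\}$.

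**Corollary 1.** *If $K\ge2$, then $\overline\Delta(b)<\Delta_{\rm IT}(b)$ whenever*

$$\frac{n-m+1}{m}<b<L\sum_{j=1}^K\frac{\omega_j}{j}.$$

*If $K=2$, then (1) is tight if and only if $b\le(n-m+1)/m$ or $b\ge L^2MN$.*

## III. Converse of Theorems 1–3

The proof has three ingredients:

- a noisy copy of the source, used as an auxiliary variable as in Ozarow [13] and in [14], [15];
- submodularity of the information carried by Gaussian observations;
- for Theorem 3, the chain of inequalities from multilevel diversity coding [16], in the sliding-window form of [17].

The bound (1) treats each fading state separately. We instead compare the observations that a single code produces in different states.

### A. Information Profile of a Code

Throughout this section, fix $0<\Delta<\overline\Delta(b)$.

**Lemma 1.** *There are functions $F_\delta:[0,1]^K\to\mathbb R$, for $0\le\delta\le\Delta$, with the following properties.*

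*(a) $F_\delta(0)=0$. Raising one coordinate by $h$ raises $F_\delta$ by an amount in $[0,\beta h]$.*

*(b) $F_\delta(x\vee y)+F_\delta(x\wedge y)\le F_\delta(x)+F_\delta(y)$. Also, $F_\delta$ is invariant under permutations of the modes of a subband.*

*(c) $F_\delta(x)=F_0(x)-\delta$ whenever $d(x)\le\Delta-\delta$.*

*(d) In the $\mathcal Q$ problem, $F_\delta(x_1+h,x_2-h)\ge F_\delta(x_1,x_2)$ for $x_1\ge x_2$ and $h\ge0$, whenever both points lie in $[0,1]^2$.*

*Proof.* Take a sequence $P\to\infty$ and codes with distortion at most $P^{-\Delta}$. Every $o(1)$ below is uniform over the codes and their lengths.

Stack the inputs into $X\in\mathbb C^{ML\times T}$. For $J\succeq0$, let $Y_J=J^{1/2}X+Z$ with fresh unit noise $Z$. Let $S_\delta=S+P^{-\delta/2}V$, where $V$ is an independent copy of $S$. Define

$$f_\delta(J)=\frac{I(X;Y_J\mid S_\delta)}{\kappa\log P}=\frac{I(X;Y_J)-I(S_\delta;Y_J)}{\kappa\log P}.\tag{14}$$

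We use two elementary facts.

First, a pair $(Y_J,Y_{J'})$ with independent noises is statistically equivalent to $Y_{J+J'}$. Hence $f_\delta$ is nondecreasing in $J$. The per-sample minimum mean square error $\mathrm{mmse}(J)$ of $S$ given $Y_J$ is nonincreasing in $J$. Since the observations are independent given $X$ and conditioning reduces entropy,

$$f_\delta(J_0+J_1+J_2)+f_\delta(J_0)\le f_\delta(J_0+J_1)+f_\delta(J_0+J_2).\tag{15}$$

Second, dividing the noise variance of $g$ complex entries by $\alpha\ge1$ raises the conditional mutual information by at most $g\log\alpha$. Indeed, the output entropy does not increase, and the noise entropy falls by $g\log\alpha$. In particular, $f_\delta(6J)\le f_\delta(J)+o(1)$.

Now suppose that $J_\cap\preceq3J$, $J_\cap\preceq3J'$ and $J_\cup\preceq3(J+J')$. Applying (15) to $(J_\cap,3J,3J')$ gives

$$f_\delta(J_\cup)+f_\delta(J_\cap)\le f_\delta(J)+f_\delta(J')+o(1).\tag{16}$$

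In each subband, independently draw a Haar-distributed orthonormal frame $u_{l,1},\dots,u_{l,m}$ in $\mathbb C^M$. Let

$$J(x)=\bigoplus_l\sum_iP^{x_{l,i}}u_{l,i}u_{l,i}^H.$$

The power constraint and $J(0)\preceq I$ give $f_\delta(J(0))=o(1)$. The second fact, with $g=T$, gives the increment bound in (a). The functions $(\delta,x)\mapsto\mathbb Ef_\delta(J(x))$ are therefore uniformly bounded. Let $(\delta,x)\mapsto F_\delta(x)$ be a pointwise cluster point, which exists by compactness. Property (a) follows. Property (b) follows from (16) and the invariance of the frames.

For (c), take $x$ sorted. The actual output is equivalent to $Y_J$ with $J=\bigoplus_lPH_l^HH_l$. The eigenvectors of $H_l^HH_l$ may be taken to form a Haar frame independent of the eigenvalues. On the event in (4), we then have $J\preceq J(x)$. Therefore

$$\mathbb E\,\mathrm{mmse}(J(x))\le P^{-\Delta+d(x)+o(1)}\le P^{-\delta+o(1)}.$$

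Data processing and the Gaussian maximum-entropy bound give

$$\log(1+P^\delta)\ge\frac1\kappa I(S_\delta;Y_J)\ge\log\frac{1}{\mathrm{mmse}(J)+P^{-\delta}}.$$

By Jensen's inequality, the frame average of $I(S_\delta;Y_{J(x)})/(\kappa\log P)$ tends to $\delta$. Since $I(S_0;Y_J)\le\kappa$, property (c) follows from (14).

For (d), let $0<h\le x_1-x_2$ and write the frame as $(u,v)$. Rotate it to

$$u'=u\cos\vartheta+v\sin\vartheta,\qquad v'=-u\sin\vartheta+v\cos\vartheta,\qquad\sin^2\vartheta=P^{x_2+h-x_1}.$$

The new frame is also Haar. Let $J'(x)$ be the corresponding matrix. We have

$$\sin^2\vartheta\,vv^H\preceq2uu^H+2u'u'^H,\qquad uu^H\preceq2u'u'^H+2\sin^2\vartheta\,v'v'^H.$$

The first inequality gives $J(x_1,x_2+h)\preceq3(J(x)+J'(x))$. The second, together with $P^{x_2}vv^H\preceq J'(x)$, gives $J(x_1-h,x_2)\preceq3J'(x)$. Also $J(x_1-h,x_2)\preceq J(x)$. By (16),

$$F_\delta(x_1,x_2+h)+F_\delta(x_1-h,x_2)\le2F_\delta(x_1,x_2).$$

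The function $F_\delta$ is Lipschitz, so it is differentiable almost everywhere. Letting $h\to0$ shows that $\partial_2F_\delta\le\partial_1F_\delta$ almost everywhere on $\{x_1>x_2\}$. Thus (d) holds on almost every line of direction $(1,-1)$, and by continuity on every such line. $\square$

Applying (c) at $x=0$ and at $x=(1,\dots,1)$ gives

$$\Delta\le d_0,\qquad\Delta\le K\beta.\tag{17}$$

### B. The Square-Root Bound

Let $K=2$. Define $a_\delta,c_\delta$ from $F_\delta$ by (5), on the whole square grid. For $1\le i,j\le k$, put

$$\mu_\delta(i,j)=a_\delta(i,j-1)-a_\delta(i,j),\quad\mu_\delta(i,k+1)=a_\delta(i,k),\quad\mu_\delta(k+1,j)=c_\delta(k,j).\tag{18}$$

By (a) and (b), these weights are nonnegative. By telescoping, their total is $F_\delta[k,k]$. Row $i\le k$ sums to $a_\delta(i,0)\le\beta/k$, and column $j\le k$ sums to $c_\delta(0,j)\le\beta/k$.

Define

$$\pi(i,j)=\frac nk\big((k+1-i)+(k+1-j)\big).$$

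In both problems, $d[i-1,j-1]\le\pi(i,j)$. The weight $\mu_\delta(i,j)$ depends only on differences of $F_\delta$ at points that are coordinatewise at least $(i-1,j-1)$. Hence (c) gives $\mu_\delta(i,j)=\mu_0(i,j)$ whenever $\pi(i,j)\le\Delta-\delta$. Property (c) also says that the total of $\mu_0$ exceeds that of $\mu_\delta$ by $\delta$. Consequently,

$$\mu_0\{\pi>\Delta-\delta\}\ge\delta\qquad(0\le\delta\le\Delta).\tag{19}$$

Integrating over $\delta$ and using the row and column sums, we get

$$\frac{\Delta^2}2\le\sum_{i,j}\mu_0(i,j)\pi(i,j)\le2\sum_{i=1}^k\frac\beta k\cdot\frac{n(k+1-i)}k=n\beta\Big(1+\frac1k\Big).$$

Letting $k\to\infty$ gives $\Delta\le\sqrt{2n\beta}$. Together with (17), this proves the converse of Theorem 1 and the last claim of Theorem 2.

### C. The Linear Program

In the $\mathcal Q$ problem, the restriction of each $F_\delta$ to the grid is admissible. The inequality $c(p,q)\le a(p,q)$ is (d). The inequality $c(p,p)\le a(p,p-1)$ follows from symmetry and submodularity. The rest of (6) follows directly from (a) and (b). Take $F=F_0$, and note that

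$$F_\delta[k,k]=\sum_ta_\delta(t,0)+\sum_qc_\delta(k,q).\tag{20}$$

Let $e\le\Delta$ and $\delta=\Delta-e$. By (c), every increment in the definition of $\varphi_e(t)$ has the same value for $F_\delta$ as for $F_0$. Applying (6) and (8) to $F_\delta$ gives $\varphi_e(t)\le a_\delta(t,0)$. Likewise, $c(k,q)=c_\delta(k,q)$ in the last sum of (9). Hence, by (20),

$$R_e(F_0)\ge F_0[k,k]-F_\delta[k,k]=\Delta-e.$$

If $e>\Delta$, the bound $\varphi_e(t)\le a(t,0)$ and (20) give $R_e(F_0)\ge0$. In both cases $e+R_e(F_0)\ge\Delta$. Thus $\Delta\le\Delta_k(b)$, which is the converse of Theorem 2.

### D. Arbitrary Number of Modes

Place the $K$ modes on a circle, so that the subbands appear in the order $1,\dots,L,1,\dots,L,\dots$. A window of $j$ consecutive modes contains $\lfloor j/L\rfloor$ or $\lceil j/L\rceil$ modes of each subband. Its indicator vector $x$ therefore has $d(x)=d_j$.

Let $G_\delta(j)$ be the average of $F_\delta$ over the windows of length $j$. Applying (b) to adjacent windows shows that $G_\delta$ is concave in $j$. Since $G_\delta(0)=0$, the ratio $G_\delta(j)/j$ is nonincreasing.

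Put $\delta_j=(\Delta-d_j)^+$, so that $\delta_0=0$ by (17). By (c),

$$\frac{G_{\delta_{j-1}}(j)}j=\frac{\delta_j-\delta_{j-1}}j+\frac{G_{\delta_j}(j)}j.$$

The last term is at least $G_{\delta_j}(j+1)/(j+1)$ for $j<K$, and it is nonnegative for $j=K$. Chaining these relations gives

$$\beta\ge G_0(1)\ge\sum_{j=1}^K\frac{\delta_j-\delta_{j-1}}j=\Lambda(\Delta),$$

because $\lceil r(u)\rceil=j$ on $[d_j,d_{j-1})$. This is the converse of Theorem 3.

For Corollary 1, write $\Delta_{\rm IT}=\sum_i\min(\beta,\omega_i)=j\beta+d_j$ for a suitable $j\in\{0,\dots,K\}$. In the stated range of $b$, each case gives $\Lambda(\Delta_{\rm IT})>\beta$:

- If $j=0$, then $\Lambda(d_0)=\sum_i\omega_i/i>\beta$.
- If $0<j<K$, then $\Lambda(\Delta_{\rm IT})\ge\Lambda(d_j)+\beta>\beta$.
- If $j=K$, then $K\beta=mb>d_{K-1}$. The integrand of $\Lambda$ is at least $1/K$ on $[0,K\beta)$ and is strictly larger beyond $d_{K-1}$.

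Hence $\Delta_{\rm H}<\Delta_{\rm IT}$. For $K=2$, the remaining intermediate values of $b$ satisfy $\omega_1\le\beta<2n$. There $\sqrt{2n\beta}<2n=\Delta_{\rm IT}$. Tightness outside the intermediate range follows from Theorem 1 and Remark 3 below. $\square$

## IV. A Weighted-Sum Interpretation of the Optimal Exponent

In this section $K=2$. We turn the quantities in the converse into resources of a code.

### A. Channel Decomposition

Divide each subband into $B$ equal time slots. Divide each slot into $k$ *cells*, where the cell of level $t$ has transmit power proportional to $P^{-(t-1)/k}$. A time-power grid is also used in [4].

A *message* has rate $\eta\log P-O(1)$ bits per source sample, where $\eta=\beta/(kB)$. A *placement* puts each of finitely many messages in one or more cells, with at most two messages in any cell.

The *state* of the channel is the integer pair $x=(x_1,x_2)$. Here $x_i$ is the largest $t\in\{1,\dots,k\}$ such that mode $i$ has $P\lambda_i\ge P^{t/k}$, and $x_i=0$ if there is no such $t$.

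### B. Rates of the Subchannels

A *zone* is a set of cells consisting, in each slot $s$, of the levels $1,\dots,h(s)$ for some $h(s)\ge0$. It is *resolvable in state $x$* if the messages appearing in it can be assigned distinct pairs (cell, mode $i$) such that:

- the cell belongs to the zone and contains the message;
- mode $i$ belongs to the subband of the cell;
- the level of the cell is at most $x_i$.

**Lemma 2.** *Consider a placement and message sets $\mathcal M_e$, $e\in\mathcal E$, which decrease with $e$ and satisfy $\eta|\mathcal M_e|\ge z-e$. Suppose that, in every state $x$, some resolvable zone contains all the messages of $\mathcal M_{d[x]}$. Then $\underline\Delta(b)\ge z-2n/k$.*

The proof is in the Appendix.

### C. Weighted Sum

Telescoping (18) gives

$$F_0[x_1,x_2]=\sum_{i,j}\mu_0(i,j)\,\mathbf 1\{x_1\ge i\text{ or }x_2\ge j\}.\tag{21}$$

In the $\mathcal P$ problem, each indicator describes a message sent at level $i$ of the first subband and at level $j$ of the second. The index $k+1$ means that the message is absent from that subband.

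**Remark 1 [Relation to the pairing in [7]].** A message with $i,j\le k$ corresponds to the twice-transmitted common message of [7]. Equation (21) says that the profile of any code, including an analog one, is a weighted sum of the profiles of messages sent once or twice. It remains to choose the weights.

## V. Achievability of the $\mathcal P$ Problem

### A. Choice of the Weights

Let $z$ be the right side of (11). By monotonicity in $b$, we may assume $b\le4n$. We construct a measure $\nu$ on $[0,1]^2$ whose two marginals have density at most $\beta$ on $(0,1]$, and which satisfies

$$\nu\{n(u_1+u_2)>e\}\ge z-e\qquad(e\ge0).\tag{22}$$

The coordinate $u_l$ is the height of a message above the noise floor in subband $l$. The value $u_l=0$ means that the message is not sent there.

If $b\le n$, spread mass $b/2$ uniformly on each of the segments from $(0,0)$ to $(0,1)$ and from $(0,0)$ to $(1,0)$. The left side of (22) is then $b(1-e/n)^+\ge b-e$.

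If $n<b\le4n$, put $\rho=\sqrt{b/n}$ and $\tau=\rho-1$. Spread mass uniformly on the three sides of a triangle, as follows. The last two columns give the sum of the two marginal densities.

| Segment | Mass | Density of $u_1+u_2$ | On $(0,\rho/2)$ | On $(\rho/2,1)$ |
|---|---|---|---|---|
| $(0,0)$ to $(\frac\rho2,\frac\rho2)$ | $\tau^2\rho$ | $\tau^2$ on $[0,\rho]$ | $4\tau^2$ | $0$ |
| $(0,0)$ to $(0,1)$ | $1-\tau^2$ | $1-\tau^2$ on $[0,1]$ | $1-\tau^2$ | $1-\tau^2$ |
| $(0,1)$ to $(\frac\rho2,\frac\rho2)$ | $\tau(1-\tau^2)$ | $1-\tau^2$ on $[1,\rho]$ | $2\tau(1-\tau)$ | $2\tau(1+\tau)$ |

The total density of $u_1+u_2$ is $1$ on $[0,\rho]$. Each of the last two columns sums to $(1+\tau)^2=\rho^2$.

Average this measure with its reflection in the diagonal, and multiply by $n$. Each marginal then has density $n\rho^2/2=\beta$ on $(0,1]$. The left side of (22) is $(n\rho-e)^+$, and $n\rho=\sqrt{nb}=z$.

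### B. Placement and Decoding

Give the point $(u_1,u_2)$ the type $(t_1,t_2)$, where $t_l=k+1-\lceil ku_l\rceil$. For each type, create $\lfloor\nu(\text{type})/\eta\rfloor$ messages. Put each of them in a cell of level $t_l$ in every subband $l$ with $t_l\le k$. Each level of a subband receives at most $(\beta/k)/\eta=B$ messages, so no cell needs to hold more than one.

Let $\mathcal M_e$ contain the messages with $d[t_1-1,t_2-1]>e$. Since $d[t_1-1,t_2-1]\ge n(u_1+u_2)$, (22) gives

$$\eta|\mathcal M_e|\ge z-e-(k+1)^2\eta.$$

*Decoding:* In state $x$, take the zone formed by the levels up to $x_l$ in subband $l$. It is resolvable because each cell holds at most one message. A message absent from this zone has $t_1>x_1$ and $t_2>x_2$. It therefore has $d[t_1-1,t_2-1]\le d[x]$ and is not in $\mathcal M_{d[x]}$.

Lemma 2 gives $\underline\Delta(b)\ge z-(k+1)^2\eta-2n/k$. Letting $B\to\infty$ and then $k\to\infty$ proves Theorem 1. $\square$

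## VI. Achievability of the $\mathcal Q$ Problem

The two modes now share one subband, and the transmitter does not know their directions. An undecoded message therefore interferes with all weaker cells of its slot. The placement must take this into account.

### A. Placement

The value $\Delta_k(b)$ is concave, hence continuous, in $b>0$, and $\underline\Delta$ is nondecreasing. It therefore suffices to treat rational $b$.

Take a rational optimizer $F$ of (10). Choose $B$ so that all its increments are multiples of $\eta$. In this section, $a$, $c$ and $\varphi_e$ are measured in units of $\eta$, so they are integers in $[0,B]$. Write $(t,s)$ for the cell of level $t$ in slot $s\in\{1,\dots,B\}$.

1. For each $t$ and each $s\le a(t,0)$, create a message and put it in $(t,s)$. Call this cell its *home*.
2. For each $q$ and each $s\le c(k,q)$, create an *extra* message and put it in $(q,s)$. Extra messages have no home.
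3. For $1\le q<p\le k$ and $c(p,q)<s\le c(p-1,q)$, repeat in $(q,s)$ the message whose home is $(p,s')$, where

$$s'=s+a(p,q)-c(p,q).\tag{23}$$

By (7), the slots $s'$ in Step 3 are exactly those with $a(p,q)<s'\le a(p,q-1)$. By (6), $s'\ge s$. For fixed $q$, the ranges of $s$ in Steps 2 and 3 are disjoint. Thus each cell holds at most one home message and at most one *second* message, which is extra or repeated.

Let $\mathcal M_e$ contain the messages whose home $(t,s)$ has $s>\varphi_e(t)$, together with the extra messages whose level $q$ has $d[k,q-1]>e$. These sets decrease with $e$. By (9), the telescoping in (20) and the bound $\varphi_e(t)\le a(t,0)$, their total rate $\eta|\mathcal M_e|$ equals $R_e(F)$. This is at least $\Delta_k(b)-e$.

### B. Decoding

Fix a state $x_1\ge x_2$ and put $e=d[x]$. Define

$$\psi(t)=\begin{cases}0,&t\le x_2,\\ \max_{x_2<q\le t}c(x_1,q),&x_2<t\le x_1.\end{cases}$$

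Since $\psi$ is nondecreasing, the set $\mathcal Z=\{(t,s):t\le x_1,\ s>\psi(t)\}$ is a zone.

*The zone is resolvable.* We first show that a second message in a cell $(q,s)\in\mathcal Z$ with $q>x_2$ has its home in $\mathcal Z$. Since $s>c(x_1,q)\ge c(k,q)$, the message is a repetition. Let $(p,s')$ be its home. From $c(p-1,q)\ge s>c(x_1,q)$ we get $p\le x_1$.

For $x_2<q'\le q$, we have $c(x_1,q')<s\le s'$. For $q<q'\le p$, (6) and (8) give

$$c(x_1,q')\le a(p,q'-1)\le a(p,q)<s'.$$

Hence $s'>\psi(p)$, as claimed.

Now assign every message whose home is in $\mathcal Z$ to that cell and mode 1. Every other message appearing in $\mathcal Z$ is the second message of a cell of level at most $x_2$. Assign it to that cell and mode 2. These pairs are distinct, so $\mathcal Z$ is resolvable.

*The zone contains $\mathcal M_e$.* An extra message of $\mathcal M_e$ has $d[k,q-1]>d[x]$, which forces $q\le x_2$. It therefore lies in $\mathcal Z$. For a message with home $(t,s)$ and $s>\varphi_e(t)$, there are three cases.

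- If $t\le x_2$, its home is in $\mathcal Z$.
- If $x_2<t\le x_1$, then $d[x_1,q-1]\le e$ for all $x_2<q\le t$. Hence $\varphi_e(t)\ge\psi(t)$, and its home is in $\mathcal Z$.
- If $t>x_1$, then $d[t-1,x_2]\le e$. Hence $a(t,x_2)<s\le a(t,0)$. Step 3 repeats this message at some level $q\le x_2$, and all such cells are in $\mathcal Z$.

Lemma 2 gives $\underline\Delta(b)\ge\Delta_k(b)-2n/k$. Combining this with Section III-C and letting $k\to\infty$ shows that the limit $\Delta(b)$ exists. Theorem 2 follows. $\square$

**Remark 2 [Key point in the optimal scheme].** The receiver jointly decodes every message in the zone, including messages that it cannot yet use to refine the source. This is possible because a repeated message has its home in a slot $s'\ge s$. That inequality is exactly property (d), which the converse obtained by rotating the channel.

**Remark 3 [The extreme bandwidths].** Two simple arrays recover the results of [3], [4]. For $F[p,q]=b(p+q)/k$, we have $\varphi_e(t)=0$ unless $d[k,t-1]\le e$. This gives $R_e\ge2b(1-e/(n-1))^+$ and $\Delta\ge\min(2b,n-1)$. For $F[p,q]=bp/k$, we have $\varphi_e(t)=0$ unless $d[t-1,t-1]\le e$. This gives $R_e\ge b(1-e/(2n))$ and $\Delta\ge\min(b,2n)$.

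## VII. Achievability for Arbitrary $M$, $N$ and $L$

We use the progressive scheme of [3] and compare it with the new converse. That scheme achieves every $z<d_0$ with

$$\int_0^z\frac{du}{r(u)}<\beta.\tag{24}$$

To see this, split the source into $g$ refinement layers of $(z/g)\log P$ bits per sample. Send layer $i$ in its own time interval, coded across all subbands with multiplexing gain $r_i=r(z(g-i+1)/g)$. The time needed per sample is $\sum_iz/(gr_i)$, which is less than $\beta$ for large $g$.

Layer $i$ is the first in outage with probability at most $P^{-z(g-i+1)/g+o(1)}$. The distortion is then $\doteq P^{-z(i-1)/g}$. With no outage it is $\doteq P^{-z}$. Each case contributes at most $P^{-z+o(1)}$.

Let $\epsilon=\omega_1/(d_0+\omega_1)$ and $\theta=1-\epsilon$, which is the factor in (13). We claim that

$$d^*(\theta j)\ge\theta d_{j-1}\qquad(1\le j\le K).\tag{25}$$

This is immediate if $\theta j\le j-1$. Otherwise $d^*(\theta j)=d_{j-1}-(1-\epsilon j)\omega_j$, and (25) is equivalent to $j+d_{j-1}/\omega_j\ge1/\epsilon$. The latter holds because

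$$j-1+\frac{d_{j-1}}{\omega_j}\ge\sum_{i=1}^K\frac{\omega_i}{\omega_1}=\frac1\epsilon-1.$$

For $u\in[d_j,d_{j-1})$, (25) gives $r(\theta u)\ge\theta j=\theta\lceil r(u)\rceil$. Therefore

$$\int_0^{\theta\Delta_{\rm H}}\frac{du}{r(u)}=\int_0^{\Delta_{\rm H}}\frac{\theta\,du}{r(\theta u)}\le\Lambda(\Delta_{\rm H})\le\beta.$$

Every $z<\theta\Delta_{\rm H}$ satisfies (24), and Theorem 3 follows. $\square$

## VIII. Conclusion

We determined the distortion exponent of every i.i.d. Rayleigh block-fading channel with two modes, at every bandwidth ratio. The answer has a closed form for two subbands and is a limit of linear programs for one MIMO subband. In both cases, the information profile of an arbitrary code is a weighted sum of elementary profiles, and sending each message at most twice is optimal.

For three or more modes, the exponent is determined to within a factor smaller than $1+2/K$. Its exact value at intermediate bandwidths remains open, because the nonnegative decomposition (21) is special to two modes.

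## Appendix: Proof of Lemma 2

Fix $P$, and let $\kappa\to\infty$ with $T=B\lfloor\beta\kappa/B\rfloor$. Put $\gamma=1/(6kM)$. For each occurrence of a message in a cell of level $t$, draw an independent codebook with i.i.d. $\mathcal{CN}(0,\gamma P^{-(t-1)/k})$ entries. In each slot, transmit the sum of the selected codewords. The mean power per channel use is at most $1/3$. Give each message $(T/B)(C-1)$ bits, where

$$C=\frac1k\log P-\log\frac2\gamma.$$

*Channel decoding.* Fix a channel in state $x$. Let $\mathcal V$ be the set of messages appearing in the given resolvable zone. The receiver decodes $\mathcal V$ jointly. Over the random codebooks, all other codewords are independent Gaussian noise, of variance at most $P^{-h(s)/k}$ per antenna in slot $s$.

By the random-coding theorem for the multiple-access channel [18, Ch. 4], the error probability vanishes under the following condition. For every nonempty $\mathcal A\subseteq\mathcal V$, the total rate of $\mathcal A$ must be below the mutual information between its signals and the output, given the signals of $\mathcal V\setminus\mathcal A$. The ensemble error probability does not depend on the values of the messages.

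All signals are isotropic, so this mutual information is a sum of nonnegative terms over slots and modes. Suppose that $j\ge1$ messages of $\mathcal A$ are assigned to slot $s$ and mode $i$. Let $t_0$ be the smallest of their assigned levels, and put $h=\min(h(s),x_i)$. Their levels are distinct and at most $h$, so $j\le h-t_0+1$. The corresponding term, per channel use, is at least

$$\log\left(1+\frac{\gamma P^{-(t_0-1)/k}}{P^{-x_i/k}+P^{-h(s)/k}}\right)\ge\frac{h-t_0+1}k\log P-\log\frac2\gamma\ge jC.$$

Summing gives at least $|\mathcal A|(T/B)C$. Hence $\mathcal V$, and with it $\mathcal M_{d[x]}$, is decoded reliably.

*Source coding.* Order the messages so that every $\mathcal M_e$ is an initial segment. The Gaussian source is successively refinable [19]: for finitely many rates $R_1,R_2,\dots$, a single code asymptotically attains distortion $2^{-(R_1+\dots+R_j)}$ from its first $j$ indices, for every $j$. Use these indices as the messages.

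The reconstructions may be taken to have squared norm at most $2\kappa$. By the Cauchy–Schwarz inequality, decoding errors then contribute vanishing distortion. The limiting distortion in state $x$ is at most a constant, independent of $P$, times

$$P^{-\eta|\mathcal M_{d[x]}|}\le P^{-z+d[x]}.$$

*Averaging.* In state $x$, every mode with $x_i<k$ has $P\lambda_i<P^{(x_i+1)/k}$. By (4), the state has probability at most $P^{-d[x]+2n/k+o(1)}$. There are finitely many states. By dominated convergence, for sufficiently large $\kappa$ the distortion averaged over fading and codebooks is at most $P^{-z+2n/k+o(1)}$.

By Markov's inequality, some choice of codebooks has both power and distortion at most three times their means. This choice meets the power constraint and proves the lemma. $\square$
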